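\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand\R{\mathbb R}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\cA{\mathcal A}
\newcommand\bu{\boldsymbol u}
\newcommand\be{\boldsymbol e}

\begin{document}

\title[Concentration Bounds without Sperner Theory]
{On Concentration Bounds without Sperner Theory, \\ and Bernoulli Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenman, Germinet, Klein and Warzel proved an anti-concentration bound for non-linear functions of independent random variables by combining a Bernoulli decomposition, the LYM inequality, a bound on binomial probabilities and a large deviation estimate. We give a proof which uses none of these. It conditions on a single coordinate, and removes the conditioning with the Cauchy--Schwarz inequality. The constant improves from $4$ to $1/\sqrt2$. Also included are: \emph{i.} short proofs of the existence and optimality of their decompositions, and \emph{ii.} applications of the argument to antichains and to a non-linear Kolmogorov--Rogozin inequality.
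\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give a direct proof of the concentration bound of M.~Aizenman, F.~Germinet, A.~Klein and S.~Warzel \cite[Theorem~3.1]{AGKW}. It concerns a variable $Z=\Phi(X_1,\dots,X_N)$, where the $X_j$ are independent and each is low with probability at least $p_-$ and high with probability at least $p_+$. If $\Phi$ grows by more than $\eps$ whenever one argument is changed from low to high, then
\begin{equation}\label{eq:intro}
Q_Z(\eps):=\sup_{x\in\R}\P(Z\in[x,x+\eps])\ \le\ \frac{C}{\sqrt N}\sqrt{\frac1{p_+}+\frac1{p_-}}\, .
\end{equation}
In \cite{AGKW} this is obtained with $C=4$. Theorem~\ref{thm:conc} gives it with $C=1/\sqrt2$.

The original proof follows the route laid out for sums by P.~Erd\H os \cite{Er}, A.~N.~Kolmogorov \cite{Kol} and B.~A.~Rogozin \cite{Rog}. It has four steps. Each $X_j$ is represented as a mixture of two-valued variables. The LYM inequality is applied to the coordinates whose two values are far apart. The largest binomial probability is estimated. Finally, a large deviation bound shows that there are many such coordinates. G.~Yehuda and A.~Yehudayoff \cite{YY1,YY2} have since found the sharp antichain bound for all product measures on $\{0,1\}^N$. General distributions are still reached through the decomposition in recent work such as \cite{Hur,LLZ}.

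The proof given here has two steps. \emph{i.} If $X_j$ is resampled once low and once high, then either the first value of $Z$ lies to the left of $[x,x+\eps]$ or the second lies to its right. \emph{ii.} On average over $j$, conditioning $X_j$ to be low, or high, changes the probability of any event by $O(N^{-1/2})$. The whole argument is contained in Lemma~\ref{lem:avg} and Theorem~\ref{thm:conc}, and it uses nothing from the other sections.

Both steps have precedents. The second is the familiar computation which bounds the total influence of a monotone Boolean function by $\sqrt N$ (see \cite[Chapter~2]{OD}); a form of it was used for disordered systems in \cite{CCFS}. On the discrete cube, influence bounds are known to be related to anti-concentration. Fourier analysis replaces Sperner theory for certain antichains of edges in \cite[Section~5]{YY1}, and D.~Kane's sensitivity bound gives anti-concentration for polynomials (see \cite{MNV}). The idea of bounding fluctuations from below by coupling two variables which are far apart but have nearby laws is the basis of S.~Chatterjee's method \cite{Ch}. Our contribution is the observation that inequality \eqref{eq:key} links these ideas to \eqref{eq:intro} for arbitrary distributions, with no reduction to binary variables. We have not seen this proof in the literature.

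The decomposition theorems of \cite{AGKW} are of interest in their own right, and Section~\ref{sec:dec} proves all three of them, with two shortcuts. The remaining topic of \cite{AGKW} is an application to spectral localization. It is deduced there by conditioning, from the decomposition and an extension of the theorem of J.~Bourgain and C.~Kenig \cite{BK} which is proved in \cite{GK}. We do not reprove or simplify that multiscale analysis.

\section{Bernoulli decompositions}\label{sec:dec}

Let $X$ be a non-degenerate real random variable with law $\mu$ and distribution function $F$. Its quantile function $G:(0,1)\to\R$ is non-decreasing and is characterized by
\begin{equation}\label{eq:G}
G(s)\le u\quad\Longleftrightarrow\quad s\le F(u)\, .
\end{equation}
In particular, $G$ maps the uniform law on $(0,1)$ to $\mu$. For $p\in(0,1)$ we write $q=1-p$ and, following \cite{AGKW}, set
\[
Y_p(t)=G(qt),\quad \delta_p^+(t)=G(q+pt)-G(qt),\quad \delta_p^-(t)=G(1-pt)-G(qt)\, .
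\]
Clearly $\delta_p^\pm\ge0$, $Y_p$ is non-decreasing, and $\delta_p^-$ is non-increasing.

\subsection{The two decompositions}
The next statement comprises Theorems 2.1 and 2.2 of \cite{AGKW}.

\begin{theorem}\label{thm:dec}
Let $t$ be uniform on $(0,1)$, and let $\eta\in\{0,1\}$ be independent of $t$, with $\P(\eta=1)=p$.
\begin{enumerate}
\item For each $p\in(0,1)$ and either sign, $X\stackrel{\mathcal D}{=}Y_p(t)+\delta_p^\pm(t)\,\eta$.
\item For some $p\in(0,1)$ one has $\inf_t\delta_p^+(t)>0$. One may take $p=\P(X>x)$ for any $x$ with $\P(X<x)>0$ and $\P(X>x)>0$.
\item Suppose $x_-<x_+$, $\P(X\le x_-)\ge p_->0$ and $\P(X>x_+)>p_+>0$. Then for $p=p_+/(p_++p_-)$ one has $\P(\delta_p^-(t)>x_+-x_-)\ge p_++p_-$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The right side is $G(U)$, where $U$ is uniform on $(0,q)$ given $\eta=0$, and uniform on $(q,1)$ given $\eta=1$. Thus $U$ is uniform on $(0,1)$.

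(2) Such an $x$ exists by non-degeneracy. Since $q=F(x)$, \eqref{eq:G} gives $G(qt)\le x<G(q+pt)$ for all $t$. Since $\P(X<x)>0$, there is $T\in(0,1)$ with $G(qT)<x$. Hence $\delta_p^+(t)\ge x-G(qT)>0$ for $t\le T$, and $\delta_p^+(t)\ge G(q+pT)-x>0$ for $t\ge T$.

(3) If $t\le p_++p_-$, then $qt\le p_-\le F(x_-)$ and $1-pt\ge1-p_+>F(x_+)$. By \eqref{eq:G}, $G(qt)\le x_-$ and $G(1-pt)>x_+$.
\end{proof}

\subsection{Optimality}
The following is Theorem~2.3 of \cite{AGKW}.

\begin{theorem}\label{thm:opt}
Let $(Y_1,Y_2)$ be a random pair whose marginal distribution functions satisfy $qF_1+pF_2=F$. Then
\begin{enumerate}
\item $\essinf\,(Y_2-Y_1)\le\inf_t\delta_p^+(t)=\essinf_t\delta_p^+(t)$;
\item $\esssup\,(Y_2-Y_1)\le\diam\supp\mu=\esssup_t\delta_p^-(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $Y_2-Y_1\ge b$ almost surely. Fix $t$ and let $y=G(q+pt)$. From $q+pt\le F(y)\le q+pF_2(y)$ we get $F_2(y)\ge t$, and so
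\[
F(y-b)\ \ge\ qF_1(y-b)\ \ge\ qF_2(y)\ \ge\ qt\, .
\]
By \eqref{eq:G}, $G(qt)\le y-b$, that is, $\delta_p^+(t)\ge b$. This proves the inequality. Applied to the pair $(G(qt),G(q+pt))$ with $t$ uniform, it gives the equality.

(2) Almost surely $Y_1,Y_2\in\supp\mu$. As $t\downarrow0$, $G(qt)$ tends to $\inf\supp\mu$ and $G(1-pt)$ tends to $\sup\supp\mu$.
\end{proof}

\begin{remark}
\emph{Relation to the original proofs.} Parts (1) and (3) of Theorem~\ref{thm:dec} are proved essentially as in \cite{AGKW}. Part (2) trims the argument of their Remark~2.1(i). Allowing $x$ to lie outside the support removes the separate case of two-point laws, and their arrival and departure times are not needed. Theorem~\ref{thm:opt} uses their inequalities for the marginals, but bypasses their Lemma~2.1.
\end{remark}

\section{Concentration Bounds}\label{sec:conc}

We now come to the main argument. We first bound the effect of conditioning on one of $N$ independent events, and then deduce \eqref{eq:intro}.

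\subsection{An Averaging Estimate}

\begin{lemma}\label{lem:avg}
Let $B_1,\dots,B_N$ be independent events, each of probability at least $p>0$. Then for every event $A$,
\begin{equation}\label{eq:avg}
\frac1N\sum_{j=1}^N\P(A\,|\,B_j)\ \le\ \P(A)+\frac12\sqrt{\frac{1-p}{pN}}\, .
\end{equation}
\end{lemma}

\begin{proof}
The variable $W=\frac1N\sum_j\one_{B_j}/\P(B_j)$ has mean $1$ and variance
\[
\Var W=\frac1{N^2}\sum_j\Big(\frac1{\P(B_j)}-1\Big)\le\frac{1-p}{pN}\, .
\]
The left side of \eqref{eq:avg} equals $\E[\one_AW]=\P(A)+\Cov(\one_A,W)$. Now apply the Cauchy--Schwarz inequality and $\Var\one_A\le\frac14$.
\end{proof}

\subsection{The Bound for Functions of Independent Random Variables}

\begin{theorem}\label{thm:conc}
Let $X_1,\dots,X_N$ be independent real random variables. Suppose that for some $x_-<x_+$, some $p_\pm>0$ and all $j$,
\begin{equation}\label{eq:condp}
\P(X_j\le x_-)\ge p_-\, ,\qquad\P(X_j\ge x_+)\ge p_+\, .
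\end{equation}
Let $\eps>0$, and let $\Phi:\R^N\to\R$ be a measurable function with
\begin{equation}\label{eq:condF}
\Phi(\bu+v\be_j)-\Phi(\bu)>\eps
\end{equation}
for all $\bu\in\R^N$, all $v\ge x_+-x_-$ and all coordinate vectors $\be_j$. Then $Z=\Phi(X_1,\dots,X_N)$ satisfies
\begin{equation}\label{eq:conc}
Q_Z(\eps)\ \le\ \frac1{2\sqrt N}\left(\sqrt{\frac{1-p_-}{p_-}}+\sqrt{\frac{1-p_+}{p_+}}\right)\ \le\ \frac1{\sqrt{2N}}\sqrt{\frac1{p_+}+\frac1{p_-}}\, .
\end{equation}
\end{theorem}

\begin{proof}
Fix $x\in\R$, and put $B_j^-=\{X_j\le x_-\}$ and $B_j^+=\{X_j\ge x_+\}$. Let $Z_j^\pm$ be obtained from $Z$ by keeping the $X_i$ with $i\ne j$, and replacing $X_j$ by a fresh sample from its conditional law given $B_j^\pm$. By independence, $Z_j^\pm$ has the conditional law of $Z$ given $B_j^\pm$.

By \eqref{eq:condF}, $Z_j^+-Z_j^->\eps$, so that $Z_j^-<x$ or $Z_j^+>x+\eps$. Therefore
\begin{equation}\label{eq:key}
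1\ \le\ \P(Z<x\,|\,B_j^-)+\P(Z>x+\eps\,|\,B_j^+)\, .
\end{equation}
Average over $j$ and apply Lemma~\ref{lem:avg} to each of the two terms:
\[
1\ \le\ \P(Z<x)+\P(Z>x+\eps)+\frac12\sqrt{\frac{1-p_-}{p_-N}}+\frac12\sqrt{\frac{1-p_+}{p_+N}}\, .
\]
This is the first inequality in \eqref{eq:conc}. The second follows from $\sqrt a+\sqrt b\le\sqrt{2(a+b)}$.
\end{proof}

\begin{remark}
(i) \emph{The original statement.} In \cite{AGKW} the second condition in \eqref{eq:condp} is the stronger $\P(X_j>x_+)>p_+$. The constant there is a number $\widetilde\Theta\le4$ which also serves in the antichain bound of their Lemma~3.2. By Theorems~\ref{thm:conc} and \ref{thm:anti}, both statements hold with $\widetilde\Theta=1/\sqrt2$.

\smallskip
(ii) \emph{Decreasing coordinates.} If in some coordinates \eqref{eq:condF} holds for $-\Phi$ instead, exchange $B_j^+$ and $B_j^-$ for those $j$. The result is \eqref{eq:conc} with both $p_\pm$ replaced by $\min\{p_+,p_-\}$.

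\smallskip
(iii) \emph{The asymptotic constant.} Inequality \eqref{eq:key} also yields the best constant as $N\to\infty$ with $p_\pm$ fixed. Let $W_\pm$ be the variable $W$ for the events $B_j^\pm$, and let $A=\{x\le Z\le x+\eps\}$. Since $\E W_\pm=1$, the average of \eqref{eq:key} can be rewritten as the first inequality in
\[
\E[\one_AW_+]\ \le\ \E[\one_{\{Z<x\}}(W_--W_+)]\ \le\ \tfrac12\,\E|W_--W_+|\, .
\]
The left side differs from $\P(A)$ by at most $(\P(A)\Var W_+)^{1/2}$, which is $O(N^{-3/4})$ by \eqref{eq:conc}. The variable $N(W_--W_+)$ is a sum of $N$ independent, centered, uniformly bounded terms, with variances between $4$ and $1/p_++1/p_-$. The central limit theorem and uniform integrability now give \eqref{eq:intro} with $C=1/\sqrt{2\pi}+o(1)$. Sums of fair coins show that $1/\sqrt{2\pi}$ cannot be lowered.
\end{remark}

\section{Two Applications of the Method}

Unequal weights allow the coordinates to have different amounts of randomness. Let $B_j$ be independent events of positive probability, let $w_j\in\R$, and let $f$ be a random variable with values in an interval of length $\ell$. Then $\Var f\le\ell^2/4$, and as in Lemma~\ref{lem:avg},
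\begin{equation}\label{eq:weighted}
\Big|\sum_jw_j\big(\E[f|B_j]-\E f\big)\Big|
=\Big|\Cov\Big(f,\sum_j\frac{w_j\one_{B_j}}{\P(B_j)}\Big)\Big|
\le\frac\ell2\Big(\sum_j\frac{w_j^2}{\P(B_j)}\Big)^{1/2}.
\end{equation}

\subsection{Antichains}
The following contains Lemmas 3.1 and 3.2 of \cite{AGKW}. The order $1/\sigma$ is due to Yehuda and Yehudayoff \cite{YY1,YY2}, whose longer argument also identifies an extremal antichain.

\begin{theorem}\label{thm:anti}
Let $\P$ be the product measure on $\{0,1\}^N$ with $\P(\eta_j=1)=p_j\in(0,1)$, and let $\sigma^2=\sum_jp_j(1-p_j)$. Every antichain $\cA$ for the coordinatewise order satisfies $\P(\cA)\le1/(\sqrt2\,\sigma)$.
\end{theorem}

\begin{proof}
Let $\cA_+$ consist of the points which lie strictly above some point of $\cA$. It is disjoint from $\cA$. Let $\cA_-$ be the complement of $\cA\cup\cA_+$. Raising a coordinate of a point outside $\cA_-$ produces a point of $\cA_+$, so
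\[
1\le\P(\cA_-\,|\,\eta_j=0)+\P(\cA_+\,|\,\eta_j=1)\, .
\]
Multiply by $w_j=p_j(1-p_j)$, sum, and apply \eqref{eq:weighted} twice:
\[
\sigma^2\,\P(\cA)\le\frac12\Big(\sum_j\frac{w_j^2}{1-p_j}\Big)^{1/2}+\frac12\Big(\sum_j\frac{w_j^2}{p_j}\Big)^{1/2}.
\]
The two sums add up to $\sigma^2$, so the right side is at most $\sigma/\sqrt2$.
\end{proof}

\subsection{A Non-linear Kolmogorov--Rogozin Inequality}
It is noted in \cite{AGKW} that for sums the inequality of Rogozin \cite{Rog} improves on \eqref{eq:intro}; for sharp bounds in that case see \cite{Ju}. The improvement does not require linearity. Rogozin's inequality is the case $\Phi(\bu)=\sum_ju_j$, $\lambda_j=\eps_j$ of the following statement.

\begin{theorem}\label{thm:KR}
Let $X_1,\dots,X_N$ be independent, and let $\lambda_j>0$ and $0<\eps_j\le\eps$. Let $\Phi$ be measurable, with $\Phi(\bu+v\be_j)-\Phi(\bu)\ge\eps_j$ for all $\bu$, all $j$ and all $v\ge\lambda_j$. If $S:=\sum_j\eps_j^2\,(1-Q_{X_j}(\lambda_j))$ is positive, then $Z=\Phi(X_1,\dots,X_N)$ satisfies
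\[
Q_Z(\eps)\le4\eps/\sqrt S\, .
\]
\end{theorem}

\begin{proof}
Put $r_j=1-Q_{X_j}(\lambda_j)$, and consider only indices with $r_j>0$. Let $a_j$ be the value of the quantile function of $X_j$ at $r_j/2$, so that $\P(X_j<a_j)\le r_j/2\le\P(X_j\le a_j)$. Since $\P(a_j\le X_j\le a_j+\lambda_j)\le1-r_j$, the events
\[
B_j^-=\{X_j\le a_j\}\, ,\qquad B_j^+=\{X_j>a_j+\lambda_j\}
\]
both have probability at least $r_j/2$. Define $Z_j^\pm$ from these events as in the proof of Theorem~\ref{thm:conc}. Then $Z_j^+\ge Z_j^-+\eps_j$.

Let $A=\{x\le Z\le x+\eps\}$ and $\psi(z)=\min\{\max\{z,x\},x+2\eps\}$. The difference $\psi(Z_j^+)-\psi(Z_j^-)$ is non-negative, and it is at least $\eps_j$ when $Z_j^-\in[x,x+\eps]$. Hence
\[
\eps_j\,\P(A\,|\,B_j^-)\le\E[\psi(Z)\,|\,B_j^+]-\E[\psi(Z)\,|\,B_j^-]\, .
\]
Multiply by $w_j=\eps_jr_j$, sum, and apply \eqref{eq:weighted} twice with $f=\psi(Z)$ and $\ell=2\eps$. This gives
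\[
\sum_j\eps_j^2r_j\,\P(A\,|\,B_j^-)\le2\eps\sqrt{2S}\, .
\]
By \eqref{eq:weighted} with $f=\one_A$ and $w_j=\eps_j^2r_j$, the left side is at least $S\,\P(A)-\frac\eps2\sqrt{2S}$. Thus $\P(A)\le5\eps/\sqrt{2S}\le4\eps/\sqrt S$.
\end{proof}

\begin{thebibliography}{AGKW}

\bibitem[AGKW]{AGKW} M.~Aizenman, F.~Germinet, A.~Klein and S.~Warzel, \emph{On Bernoulli decompositions for random variables, concentration bounds, and spectral localization}, Probab. Theory Related Fields \textbf{143} (2009), 219--238. Statements are numbered here as in arXiv:0707.0095.

\bibitem[BK]{BK} J.~Bourgain and C.~Kenig, \emph{On localization in the continuous Anderson--Bernoulli model in higher dimension}, Invent. Math. \textbf{161} (2005), 389--426.

\bibitem[Ch]{Ch} S.~Chatterjee, \emph{A general method for lower bounds on fluctuations of random variables}, Ann. Probab. \textbf{47} (2019), 2140--2171.

\bibitem[CCFS]{CCFS} J.~T.~Chayes, L.~Chayes, D.~S.~Fisher and T.~Spencer, \emph{Finite-size scaling and correlation lengths for disordered systems}, Phys. Rev. Lett. \textbf{57} (1986), 2999--3002.

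\bibitem[Er]{Er} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem[GK]{GK} F.~Germinet and A.~Klein, \emph{A comprehensive proof of localization for continuous Anderson models with singular random potentials}, J. Eur. Math. Soc. \textbf{15} (2013), 53--143.

\bibitem[Hur]{Hur} O.~Hurtado, \emph{Localization and unique continuation for non-stationary Schr\"odinger operators on the 2D lattice}, arXiv:2405.10636.

\bibitem[Ju]{Ju} T.~Ju\v skevi\v cius, \emph{The sharp form of the Kolmogorov--Rogozin inequality and a conjecture of Leader--Radcliffe}, arXiv:2201.09861.

\bibitem[Kol]{Kol} A.~N.~Kolmogorov, \emph{Sur les propri\'et\'es des fonctions de concentrations de M.~P.~L\'evy}, Ann. Inst. H. Poincar\'e \textbf{16} (1958), 27--34.

\bibitem[LLZ]{LLZ} L.~Li, S.~Liu and L.~Zhang, \emph{Localization near the edge for the lattice Anderson--Bernoulli model in general dimension}, arXiv:2609.30209.

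\bibitem[MNV]{MNV} R.~Meka, O.~Nguyen and V.~Vu, \emph{Anti-concentration for polynomials of independent random variables}, Theory Comput. \textbf{12} (2016), Paper 11.

\bibitem[OD]{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem[Rog]{Rog} B.~A.~Rogozin, \emph{On the increase of dispersion of sums of independent random variables}, Theory Probab. Appl. \textbf{6} (1961), 97--99.

\bibitem[YY1]{YY1} G.~Yehuda and A.~Yehudayoff, \emph{Slicing the hypercube is not easy}, arXiv:2102.05536.

\bibitem[YY2]{YY2} G.~Yehuda and A.~Yehudayoff, \emph{A LYM inequality for product measures}, arXiv:2509.01160.

\end{thebibliography}

\end{document}
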